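\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{propositionalpha}[theoremalpha]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\ks}{ks}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\st}{st}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}

\begin{document}

\title{\large\textbf{Existence of Good Covers on Non-Smoothable 4-Manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}
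\maketitle

\begin{abstract}
Every smooth manifold has a good cover, that is, an open cover whose nonempty finite intersections are homeomorphic to Euclidean space. The classical proofs use a Riemannian metric or a triangulation, and a non-smoothable $4$-manifold has neither. Whether such manifolds, for instance Freedman's $E_8$ manifold, have good covers was open. We show that every simply connected topological $4$-manifold has arbitrarily fine good covers. So does every closed connected $4$-manifold after connected sum with enough copies of $S^2\times S^2$. For an arbitrary closed connected $4$-manifold, without stabilization, we construct arbitrarily fine covers which are good with at most one exception: one intersection of two sets may be a finite disjoint union of copies of $\R^4$. This solves the existence problem in dimension $4$ for the version of the definition that allows disconnected intersections. We do not know whether the exception can always be removed.
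\end{abstract}

\tableofcontents

\section{Introduction}

Manifolds in this paper are topological, Hausdorff and second countable. They have no boundary unless one is mentioned or they are described as compact. We write ``flat'' for locally flat and ``$\cong$'' for homeomorphism. Given sets $U_i$ and a nonempty finite set $I$ of indices, we put $U_I=\bigcap_{i\in I}U_i$.

\begin{definition}
A locally finite open cover $\{U_i\}$ of an $n$-manifold is \textbf{good} if every nonempty $U_I$ is homeomorphic to $\R^n$. It is \textbf{componentwise good} if every component of every $U_I$ is homeomorphic to $\R^n$.
\end{definition}

A manifold has \textbf{arbitrarily fine} covers of one of these kinds if every open cover has a refinement of that kind. Good covers reduce \v{C}ech and Mayer--Vietoris arguments on a manifold to statements about Euclidean space. On smooth manifolds their existence is elementary. Our main result concerns the $4$-manifolds with no smooth structure.

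\begin{theoremalpha}\label{thm:main}
Every topological $4$-manifold has arbitrarily fine componentwise good covers. Every simply connected topological $4$-manifold, and in particular the $E_8$ manifold, has arbitrarily fine good covers.
\end{theoremalpha}

\subsection{Good Covers and Summary of Previous Results}

Good covers go back to Weil's proof of the de Rham theorem \cite{Wei52}. The standard construction uses geodesically convex balls \cite[Theorem~5.1]{BT82}. On a PL manifold one can use the open stars of the vertices of a triangulation instead.

Several definitions are in use. The one above is that of Bott and Tu, with homeomorphism in place of diffeomorphism; see also \cite{TT13,nLab}. Karoubi and Weibel \cite{KW16} ask only that the intersections be contractible. Boavida de Brito and Weiss \cite{BW13} work with covers whose intersections are disjoint unions of balls.

Quinn proved that every connected noncompact $4$-manifold is smoothable \cite{Qui82}, so in dimension $4$ only closed manifolds present a difficulty. Freedman constructed many closed $4$-manifolds with no smooth structure \cite{Fre82}. Casson showed that one of them, the $E_8$ manifold, is not even homeomorphic to a simplicial complex \cite{AM90}. We have found no good cover of a non-smoothable $4$-manifold in the literature.

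\begin{question}\label{q:E8}
Does the $E_8$ manifold have a good cover? Does every closed simply connected $4$-manifold?
\end{question}

We answer both parts affirmatively. A closed simply connected $4$-manifold is smoothable outside a compact contractible submanifold $\Delta$. If one asks only for contractible intersections, then $\Int\Delta$ can serve as a member of the cover, and the question is easy. But $\Int\Delta$ is not Euclidean when $\partial\Delta$ has nontrivial fundamental group, so for a good cover it has to be split into Euclidean pieces.

Such splittings have been studied for their own sake. Gabai showed that the Whitehead manifold is a union of two copies of $\R^3$ which meet in a copy of $\R^3$ \cite{Gab11}. It follows from the arc spines of Ancel and Guilbault \cite{AG95} that every compact contractible manifold of dimension at least $5$ is a union of two balls meeting in a ball. Sparks found an infinite family of contractible $4$-manifolds with the same property \cite{Spa18}. We need an open splitting of \emph{every} compact contractible $4$-manifold, and we need it to be a product near the boundary, so that it can be extended over the rest of the manifold.

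For other fundamental groups there is no comparable decomposition to start from.

\begin{question}\label{q:all}
Does every closed $4$-manifold have a good cover? Does it at least have a componentwise good cover?
\end{question}

We answer the second part affirmatively. On the first part we fall short by one intersection: in our covers a single pair of sets may meet in more than one copy of $\R^4$. The first part remains open for closed manifolds that are not simply connected. We do not treat dimensions above $4$.

\subsection{Summary of Results and Organization of the Paper}

In Section \ref{sec:tame}, we show that a finite family of open sets can be completed to a cover by adding open stars, provided that it is piecewise linear near the set which it fails to cover. No new non-Euclidean intersections arise in this way. Section \ref{sec:background} collects the results we quote from $4$-manifold topology.

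In Section \ref{sec:plumbing}, we refine the Casson--Freedman construction of $S^2\times S^2$ summands in a smooth manifold, by confining the failure of smoothness to two smooth balls.

Section \ref{sec:split} contains the splitting that we need.

\begin{propositionalpha}[Proposition \ref{prop:split}]
The interior of a compact contractible $4$-manifold is the union of two open sets $U_0$ and $U_1$ which are products near the boundary and satisfy $U_0\cong U_1\cong U_0\cap U_1\cong\R^4$.
\end{propositionalpha}

In Section \ref{sec:sc}, we use it to answer Question \ref{q:E8} and to obtain a stable answer to Question \ref{q:all}.

\begin{theoremalpha}[Theorem \ref{thm:sc}, Corollary \ref{cor:stable}]
Every closed simply connected $4$-manifold has arbitrarily fine good covers. For every closed connected $4$-manifold $M$ there is a $k$ such that $M\#^k(S^2\times S^2)$ has arbitrarily fine good covers.
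\end{theoremalpha}

In Section \ref{sec:general}, we remove the $S^2\times S^2$ summands again. The two balls of Section \ref{sec:plumbing} become two members of the cover.

\begin{theoremalpha}[Theorem \ref{thm:general}]
Every open cover of a closed connected $4$-manifold has a finite open refinement in which every nonempty intersection is homeomorphic to $\R^4$, except that for one pair of members the intersection may be a finite disjoint union of copies of $\R^4$.
\end{theoremalpha}

\section{Tame Families and Open Stars}\label{sec:tame}

\begin{definition}
Let $U_1,\dots,U_s$ be open subsets of a closed $4$-manifold $M$. The family is \textbf{tame} if the compact set $M\setminus\bigcup_iU_i$ has an open neighborhood $P$ with a PL structure such that, for each nonempty $I$,
\[U_I\cap P=Q_I\setminus\partial Q_I,\]
where $Q_I$ is a (possibly empty) PL $4$-dimensional submanifold with boundary which is a closed subset of $P$.
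\end{definition}

Nothing is required of the $U_i$ outside $P$, and there their frontiers may be wild.

\begin{proposition}\label{prop:complete}
Let $U_1,\dots,U_s$ be a tame family in $M$, and let $\W$ be an open cover of $M$. There are open sets $S_1,\dots,S_t$, each contained in a member of $\W$, such that the $U_i$ and $S_j$ together cover $M$, and every nonempty intersection of these sets that involves at least one $S_j$ is homeomorphic to $\R^4$.
\begin{proof}
Triangulate $P$ so that every $Q_I$ is a subcomplex and the open star of each vertex lies in a member of $\W$. Finitely many of these stars cover $M\setminus\bigcup_iU_i$, and we call them $S_1,\dots,S_t$.

A nonempty intersection of the $S_j$ is the open star $\st(\sigma)$ of a simplex $\sigma$, that is, the union of the open simplices having $\sigma$ as a face. It is the product of $\Int\sigma$ with the open cone on the link of $\sigma$. The link is a sphere, so $\st(\sigma)\cong\R^4$.

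It remains to consider $\st(\sigma)\cap U_I$. If $\sigma$ is not in $Q_I$, then no simplex with $\sigma$ as a face is in $Q_I$, and the intersection is empty. If $\sigma$ is in $Q_I$ but not in $\partial Q_I$, the intersection is all of $\st(\sigma)$. If $\sigma$ is in $\partial Q_I$, its link in $Q_I$ is a ball $\Lambda$ of dimension $3-\dim\sigma$, and
\[\st(\sigma)\cap U_I\cong\Int\sigma\times(0,1)\times\Int\Lambda\cong\R^4.\qedhere\]
\end{proof}
\end{proposition}

\begin{remark}\label{rem:smooth}
The computation of $\st(\sigma)$ also shows that every smoothable $4$-manifold, compact or not, has arbitrarily fine good covers.
\end{remark}

\section{Some Background in 4-Manifold Topology}\label{sec:background}

\subsection{Smoothing and Classification}

A smooth manifold, possibly with corners, has a compatible PL structure. We also use the existence of PL structures on $3$-manifolds and their uniqueness up to isotopy \cite{Moi52,Ham76}. These have the following consequence. A PL structure on a compact $4$-manifold can be changed, by an isotopy supported near the boundary, so that it extends any given PL structure on a flat compact $3$-dimensional submanifold of the boundary. Thus we may always assume that gluing maps between PL $4$-manifolds are PL.

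A compact connected $4$-manifold $M$ has a Kirby--Siebenmann invariant $\ks(M)\in\mathbb{Z}/2$. It vanishes if $M$ is smoothable, and it is additive under connected sum and under gluing along boundary components. See \cite{FNOP} for an exposition.

\begin{theorem}[{\cite{Qui82}, \cite[Sections~8.2 and 8.6]{FQ90}}]\label{thm:smoothing}
\hfill
\begin{enumerate}
\item Every connected noncompact $4$-manifold is smoothable.
\item If $M$ is compact and connected and $\ks(M)=0$, then $M\#^k(S^2\times S^2)$ is smoothable for all large $k$.
\end{enumerate}
\end{theorem}

An open manifold is simply connected at infinity if it has arbitrarily small open neighborhoods of infinity that are connected and simply connected.\footnote{The usual definition is weaker. We only verify this stronger condition.}

\begin{theorem}[\cite{Fre82,FQ90,Boy86}]\label{thm:freedman}
\hfill
\begin{enumerate}
\item A contractible open $4$-manifold which is simply connected at infinity is homeomorphic to $\R^4$.
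\item A closed simply connected $4$-manifold with $H_2=0$ is homeomorphic to $S^4$. Every homology $3$-sphere bounds a compact contractible $4$-manifold.
\item Every closed simply connected $4$-manifold is homeomorphic to $P\cup\Delta$, where $P$ is a smooth manifold obtained by attaching $2$-handles to $D^4$, and $\Delta$ is a compact contractible manifold glued to $P$ along the boundary.
\item A compact simply connected oriented $4$-manifold whose boundary is a given oriented homology $3$-sphere is determined up to homeomorphism by its intersection form and its Kirby--Siebenmann invariant. In particular, a compact contractible $4$-manifold is determined by its boundary.
\end{enumerate}
\end{theorem}

Part 1 is \cite[Corollary~1.2]{Fre82}. Part 3 is the existence proof in Freedman's classification, combined with its uniqueness statement \cite[Theorem~1.5]{Fre82}. For part 4, see \cite{Boy86}.

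\begin{remark}\label{rem:double}
The double $\Delta\cup\overline{\Delta}$ of a compact contractible $4$-manifold is $S^4$. Removing a ball from the interior of $\overline{\Delta}$, we see that any flat ball in a $4$-manifold $M$ contains a flat copy of $\Delta$ whose closed complement in $M$ is $M\#\overline{\Delta}$. The contractible manifold $\Delta_P$ bounded by the Poincar\'e sphere has $\ks(\Delta_P)=1$, since the $E_8$ manifold is the union of $\Delta_P$ and a smooth plumbing.
\end{remark}

\subsection{Casson Towers and Capped Tori}

We need only a few properties of Casson towers and Casson handles; definitions are in \cite{Cas86,Fre82,CP16}. A Casson tower is a smooth boundary connected sum of copies of $S^1\times D^3$, with a framed attaching circle in its boundary. A Casson handle is a simply connected smooth $4$-manifold whose boundary is an open tubular neighborhood of a framed attaching circle. It contains towers of every height with this attaching circle.

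\begin{theorem}[{\cite{Cas86}, \cite[Theorem~3.1]{Fre82}}]\label{thm:casson}
Let $W$ be a simply connected smooth $4$-manifold with boundary. Let $f_1,\dots,f_n$ be singular disks in $W$ bounded by the components of a framed link in $\partial W$, with $f_i\cdot f_j=0$ for all $i$ and $j$, where $f_i\cdot f_i$ is computed using the framing. Suppose that there are $x_j\in H_2(W)$ with $f_i\cdot x_j=\delta_{ij}$ and $x_j\cdot x_j$ even. Then $W$ contains disjoint Casson handles attached along this framed link.
\end{theorem}

\begin{theorem}[{\cite[Theorem~A]{CP16}}]\label{thm:disk}
The framed attaching circle of a Casson tower $T$ of height $4$ bounds a flat framed disk in $T$.\footnote{Freedman's original result for height $6$ \cite{Fre82} would serve equally well.}
\end{theorem}

Flat disks have normal bundles \cite[Section~9.3]{FQ90}. So any tubular neighborhood $S^1\times D^2\subset\partial T$ of the framed attaching circle extends to a flat $2$-handle $D^2\times D^2\subset T$ which meets $\partial T$ only in that neighborhood.

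\begin{definition}
A \textbf{capped torus} in a smooth $4$-manifold is an embedded punctured torus $F$ together with two embedded disks, the \textbf{caps}. The caps are bounded by two curves in $F$ that meet transversely in one point. Their interiors are disjoint from $F$ and from each other. The normal direction to each curve in $F$ is required to extend to a nowhere zero normal field on its cap.
\end{definition}

The next lemma is the operation of contraction and push-off.

\begin{lemma}[{\cite[Section~2.3]{FQ90}}]\label{lem:contract}
Let $\nu$ be a neighborhood of a capped torus $F$, and let $A$ be a compact surface whose only intersections with the capped torus are transverse points in the interiors of $A$ and of the caps. Then $\partial F$ bounds a smoothly embedded disk $D\subset\nu$, equal to $F$ near the boundary, such that $A$ can be moved off $D$ by a homotopy. The homotopy is fixed on $\partial A$ and is supported in $\nu$, away from $\partial F$.
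\end{lemma}

The homotopy may create self-intersections of $A$. These will not matter to us.

\section{Plumbings Which Are Smooth Outside Two Balls}\label{sec:plumbing}

Write $S^2=D_+\cup D_-$ as a union of two hemispheres, and put
\[X=(S^2\times D_+)\cup(D_+\times S^2),\qquad R=D_-\times D_-.\]
Then $S^2\times S^2=X\cup R$ and $\partial X=\partial R\cong S^3$. If a $4$-manifold $V$ contains disjoint flat copies $X_1,\dots,X_k$ of $X$, we can replace each $X_j$ by a copy $R_j$ of the ball $R$, glued in by the identity of $\partial X=\partial R$. The result $\widehat V$ satisfies
\begin{equation}\label{eq:sum}
V\cong\widehat V\#^k(S^2\times S^2).
\end{equation}

\begin{proposition}\label{prop:plumbing}
Let $O$ be a simply connected smooth $4$-manifold whose intersection form is a sum of $k\geq1$ hyperbolic planes. Then $O$ contains disjoint flat copies $X_1,\dots,X_k$ of $X$, and two disjoint smooth balls $B$ and $B'$, with the following properties.
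\begin{enumerate}
\item There are finite unions $d_j$ and $d_j'$ of disjoint closed disks in $\Int D_-$ such that $B\cap X_j=d_j\times D_+$ and $B'\cap X_j=D_+\times d_j'$. These intersections are properly embedded flat $2$-handles in $B$ and $B'$.
\item The union $B\cup B'\cup X_1\cup\dots\cup X_k$ is a smooth submanifold of $O$ with corners.
\end{enumerate}
\end{proposition}

The proof rests on the following lemma, which is a simple form of the squeezing of towers in \cite[Chapter~3]{FQ90}.

\begin{lemma}\label{lem:squeeze}
A Casson handle $CH$ contains a flat $2$-handle $h=D^2\times D^2$, attached along the framed attaching circle, and a smooth ball $B\subset\Int CH$, such that $h\cup B$ is a smooth submanifold with corners and $h\cap B=d\times D^2$. Here $d$ is a finite union of disjoint closed disks in $\Int D^2$, and $d\times D^2$ is a union of properly embedded flat $2$-handles in $B$.
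\begin{proof}
Take a tower $T$ of height $4$ in $CH$ and push it into the interior along a collar. Its attaching circle is then joined to that of $CH$ by a smooth framed annulus $a$, which meets $T$ only in that circle.

The tower is a regular neighborhood of a wedge of circles. Since $\Int CH$ is simply connected and $4$-dimensional, this wedge is ambiently isotopic to a standard one in a coordinate ball. Hence there are disjoint smooth disks $\delta_1,\dots,\delta_n$, properly embedded in $\Int CH\setminus\Int T$, such that the union of $T$ with thin $2$-handles along the $\delta_i$ is a smooth ball. By general position, we may assume that the circles $\partial\delta_i$ miss the attaching circle of $T$ and that the $\delta_i$ are transverse to $a$.

Choose these $2$-handles and a normal disk bundle $a\times D^2$ so thin that they meet only in the standard way near the points of $a\cap\delta_i$. Near such a point, their intersection is the product of a small disk in $a$ with $D^2$, and it is a thickened cocore of the $2$-handle. Let $B$ be the union of $T$ and the $2$-handles.

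By Theorem \ref{thm:disk}, the end of $a\times D^2$ on $\partial T$ extends to a flat $2$-handle $h_T\subset T$. Put $h=(a\times D^2)\cup h_T$, and let $d$ consist of the core of $h_T$ and the small disks in $a$. Then $h\cap B=d\times D^2$. Since $h_T\subset B$, the union $h\cup B=(a\times D^2)\cup B$ is smooth.
\end{proof}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:plumbing}]
Let $a_1,b_1,\dots,a_k,b_k$ be a hyperbolic basis of $H_2(O)$. Choose $k$ disjoint smooth balls in $O$. In each, choose two standard disks which meet once, positively, and whose boundaries form a $0$-framed Hopf link. Let $W$ be the complement of the interiors of the balls. It is simply connected, and $H_2(W)=H_2(O)$. We can therefore complete the two disks in the $j$th ball, by singular disks in $W$, to spheres representing $a_j$ and $b_j$.

All intersection numbers between these singular disks vanish. The classes $b_j$ and $a_j$ are duals for them and have square zero. Theorem \ref{thm:casson} gives $2k$ disjoint Casson handles, and we apply Lemma \ref{lem:squeeze} in each. The $j$th pair of flat $2$-handles, together with a thin neighborhood of the two standard disks, is a flat copy $X_j$ of $X$. The lemma also gives disjoint balls $B_j$ and $B'_j$ which meet $X_j$ as in part 1 and miss the other copies of $X$.

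The union of all the $X_j$, $B_j$ and $B'_j$ is smooth. It is built from balls and thickened planar surfaces, so it has a $2$-dimensional spine and its complement is connected. Join the $B_j$ by $k-1$ thin tubes in this complement to form one ball $B$. In the same way, join the $B'_j$ to form a ball $B'$ disjoint from $B$.
\end{proof}

\section{Splitting Contractible Manifolds}\label{sec:split}

\begin{proposition}\label{prop:split}
Let $\Delta$ be a compact contractible $4$-manifold, with a PL structure on its boundary $\Sigma$. There are a collar $\Sigma\times[0,1)\subset\Delta$, disjoint compact PL $3$-dimensional submanifolds $N_0,N_1\subset\Sigma$, and open sets $U_0,U_1$ such that:
\begin{enumerate}
\item $U_0\cup U_1=\Int\Delta$;
\item $U_0$, $U_1$ and $U_0\cap U_1$ are homeomorphic to $\R^4$;
\item $U_i\cap\big(\Sigma\times(0,1)\big)=(\Sigma\setminus N_i)\times(0,1)$ for $i=0,1$.
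\end{enumerate}
\end{proposition}

The sets $U_i$ will be the complements of two disjoint compact sets, each of which kills $\pi_1\Sigma$ without contributing any homology. As in the arc spines of \cite{AG95}, this is possible because $\pi_1\Sigma$ is perfect. Our compact sets are intersections of nested families of $2$-handles, each obtained from the previous one by a kind of Bing doubling.

\subsection{Nested Families of Handles}

Give the homology sphere $\Sigma$ a compatible smooth structure, and put $\pi=\pi_1\Sigma$. Choose two disjoint connected graphs in $\Sigma$, each carrying generators of $\pi$, and let $N_0$ and $N_1$ be disjoint regular neighborhoods of them. Thus $\pi_1N_i\to\pi$ is onto. Choose a nonempty link in each $\Int N_i$ whose components normally generate $\pi$.

Put $t_k=2^{-k}$. Let $Z_1$ be the smooth manifold obtained from $\Sigma\times[0,t_1]$ by attaching $0$-framed $2$-handles along both links in $\Sigma\times\{t_1\}$. Let $H^i_1$ be the union of the handles attached in $N_i$. We identify $\Sigma$ with $\Sigma\times\{0\}$.

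\begin{lemma}\label{lem:nested}
For $i=0,1$ and $k\geq2$, there are finite disjoint unions $H^i_k\subset Z_1$ of smooth $2$-handles such that, with
\[\Omega^i_k=\big(N_i\times[0,t_k]\big)\cup H^i_k,\]
the following hold for all $k\geq1$.
\begin{enumerate}
\item The handles of $H^i_k$ meet $\Sigma\times[0,t_k]$ exactly in their attaching regions, which lie in $\Int N_i\times\{t_k\}$. Their attaching circles normally generate $\pi$.
\item $H^i_{k+1}\subset\Int\Omega^i_k$.
\item The cocore of each handle of $H^i_k$ is homotopic rel boundary, within $\Omega^i_k\setminus\Sigma$, to a disk which misses $\Sigma\times[0,t_{k+1}]$ and $H^i_{k+1}$.
\end{enumerate}
\begin{proof}
Suppose that $H^i_k$ has been constructed. Let $x_1,\dots,x_n\in\pi_1N_i$ represent its attaching circles. The conjugates of the $x_a$ generate $\pi$. So the quotient of $\pi$ by the normal closure of the commutators
\[[x_a,\,gx_bg^{-1}],\qquad 1\leq a,b\leq n,\quad g\in\pi_1N_i,\]
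is abelian. It is trivial, because $\pi$ is perfect. Since $\pi$ is finitely generated, finitely many of these commutators normally generate $\pi$. We construct a capped torus for each of them.

For the commutator $[x_a,gx_bg^{-1}]$, take a parallel copy of the core of the $a$th handle and a parallel copy of the core of the $b$th handle. We use new copies for each commutator, so all these disks are disjoint. Their boundaries form a link in $N_i\times\{t_k\}$. Join each pair of circles by an arc in $\Int N_i$ representing $g$, with the arcs disjoint from each other and otherwise disjoint from the link. Drag one circle of each pair along its arc until it passes just over the other. Fix $s\in(t_{k+1},t_k)$, and extend the disks by the trace of this isotopy in $N_i\times[s,t_k]$.

In $N_i\times\{s\}$, take a narrow annulus running beside each circle, and plumb the two annuli of a pair together between the two strands of the new crossing. Twist each annulus so that it agrees with the normal framing of the corresponding disk. This gives a punctured torus $F$. The two circles are push-offs of the core curves of the annuli, to opposite sides of $F$. Extending the two disks to these core curves makes them into caps for $F$. The curve $\partial F$ is freely homotopic to the chosen commutator. Finally, extend $F$ by the annulus $\partial F\times[t_{k+1},s]$.

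We have obtained disjoint capped tori in $\Int\Omega^i_k$, which meet $\Sigma\times[0,t_{k+1}]$ only in their boundary circles. The cocores of $H^i_k$ meet them only transversely in the caps. Apply Lemma \ref{lem:contract} in disjoint neighborhoods of the capped tori, with $A$ the union of the cocores. It gives disjoint embedded disks bounded by the curves $\partial F$, and it moves the cocores off these disks without letting them reach $\Sigma\times[0,t_{k+1}]$. Let $H^i_{k+1}$ consist of tubular neighborhoods of the new disks, thin enough to miss the moved cocores.
\end{proof}
\end{lemma}

The sets $\Omega^0_1$ and $\Omega^1_1$ are disjoint, and $\Omega^i_{k+1}\subset\Omega^i_k$. Hence
\[C_i=\bigcap_k\Omega^i_k\qquad(i=0,1)\]
are disjoint compact sets with $C_i\cap\Sigma=N_i$. For a nonempty subset $I\subset\{0,1\}$, put
\[C^I=\bigcup_{i\in I}C_i,\qquad Z^I_k=\big(\Sigma\times[0,t_k]\big)\cup\bigcup_{i\in I}H^i_k.\]
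Each $Z_k^I$ is a compact manifold. It is simply connected by part 1 of Lemma \ref{lem:nested}, and it is a neighborhood of $Z^I_{k+1}$ by part 2. We also have $\bigcap_kZ^I_k=\Sigma\cup C^I$.

\subsection{The Complement of the Limit}

\begin{lemma}\label{lem:complement}
Let $V$ be a compact simply connected $4$-manifold which has $\Sigma$ as a boundary component and contains some $Z^I_m$ as a neighborhood of $\Sigma$. Then $\Int V\setminus C^I$ is connected and simply connected, and its inclusion in $\Int V$ is an isomorphism on homology.
\begin{proof}
For $k>m$, let $W_k$ be the closure of $\Int V\setminus Z^I_k$ in $\Int V$. These sets form an increasing sequence with union $\Int V\setminus C^I$, and each compact subset of the union lies in one of them.

The manifold $\Int V\setminus(\Sigma\times(0,t_k))$ is a deformation retract of $\Int V$. It is obtained from $W_k$ by adding the handles $H^i_k$, $i\in I$, as dual $2$-handles. Up to homotopy, then, $\Int V$ is obtained from $W_k$ by attaching the cocores of these handles as $2$-cells. It follows that $W_k$ is connected, that $\pi_1W_k$ is normally generated by the boundaries of the cocores, and that $H_*(\Int V,W_k)$ is generated by the cocores.

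Consider a cocore of $H^i_k$. Part 3 of Lemma \ref{lem:nested} moves it rel boundary to a disk which misses $\Sigma\times[0,t_{k+1}]$ and $H^i_{k+1}$. This disk lies in $\Omega^i_k$, so it misses $H^{1-i}_{k+1}$ as well. It therefore lies in $W_{k+1}$. Thus both maps
\[\pi_1W_k\to\pi_1W_{k+1}\qquad\text{and}\qquad H_*(\Int V,W_k)\to H_*(\Int V,W_{k+1})\]
are trivial. The lemma follows by passing to the direct limit.
\end{proof}
\end{lemma}

The manifold $Z_1$ need not embed in $\Delta$. We first embed it in a larger manifold, and then remove the extra homology in the complement of $C_0\cup C_1$.

\begin{lemma}\label{lem:embed}
There is a compact contractible $4$-manifold $\Delta'$ with boundary $\Sigma$ which contains $Z_m^{\{0,1\}}$ as a neighborhood of $\Sigma$, for some $m$.
\begin{proof}
Let $n$ be the number of $2$-handles of $Z_1$. Double $Z_1$ along the boundary component other than $\Sigma$, and glue $\Delta$ to the second copy of $\Sigma$. The result is a compact simply connected manifold $V$ with boundary $\Sigma$.

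A basis of $H_2(V)$ is given by the $n$ cores, closed up by Seifert surfaces, and the $n$ doubled cocores. In this basis the intersection form is
\[\begin{pmatrix}L&1\\1&0\end{pmatrix},\]
where $1$ is the identity matrix and $L$ is the linking matrix, which has zero diagonal. This form is even and unimodular with signature zero, so it is a sum of $n$ hyperbolic planes.

By Lemma \ref{lem:complement}, the open manifold $O=\Int V\setminus(C_0\cup C_1)$ is simply connected and has the same intersection form. It is smoothable by Theorem \ref{thm:smoothing}. Proposition \ref{prop:plumbing} gives disjoint flat copies $X_1,\dots,X_n$ of $X$ in $O$. Since they are compact, they miss $Z^{\{0,1\}}_m$ for some $m$. Let $\Delta'=\widehat V$ be the result of replacing them by balls. By \eqref{eq:sum}, $\Delta'$ is simply connected and $H_2(\Delta')=0$. Its boundary is connected and nonempty, so duality gives $H_3(\Delta')=H_4(\Delta')=0$. Thus $\Delta'$ is contractible.
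\end{proof}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:split}]
Fix a nonempty $I\subset\{0,1\}$, and put $E^I=\Int\Delta'\setminus C^I$. Lemma \ref{lem:complement}, applied to $\Delta'$, shows that $E^I$ is simply connected and acyclic, hence contractible.

Next apply the lemma to $V=Z^I_j$ for $j\geq m$. It shows that $\Int Z^I_j\setminus C^I$ is connected and simply connected. The complement of this open set in $E^I$ is the closure of $\Delta'\setminus Z^I_j$. These complements are compact and exhaust $E^I$. So $E^I$ is simply connected at infinity, and $E^I\cong\R^4$ by Theorem \ref{thm:freedman}.

Now attach an external collar, forming $\Delta^+=\Delta'\cup(\Sigma\times[-1,0])$, and define
\[U_i=\Int\Delta^+\setminus\big(C_i\cup(N_i\times[-1,0])\big).\]
The two removed sets are disjoint, so $U_0\cup U_1=\Int\Delta^+$. The set $U_I$ is obtained from the manifold $\Delta'\setminus C^I$ by attaching an open collar to its boundary $\Sigma\setminus\bigcup_{i\in I}N_i$. It is therefore homeomorphic to the interior of that manifold, which is $E^I\cong\R^4$. In the collar $\Sigma\times[-1,0)$, the sets $U_i$ have the required product form.

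By Theorem \ref{thm:freedman}, there is a homeomorphism $\Delta^+\to\Delta$. After an isotopy it is PL on the boundary. It carries the collar and the sets $N_i$ and $U_i$ to the required ones.
\end{proof}

\section{Results for Simply Connected Manifolds}\label{sec:sc}

\begin{proposition}\label{prop:pieces}
Let $\W$ be an open cover of a closed $4$-manifold $M$. Suppose that $M$ contains finitely many disjoint flat compact contractible $4$-dimensional submanifolds, each lying in a member of $\W$, and that the closure $P_0$ of their complement is smoothable. Then $\W$ has a finite good refinement.
\begin{proof}
Give $P_0$ a PL structure, and apply Proposition \ref{prop:split} to each contractible piece. Let $P$ be the union of $P_0$ with the resulting collars, which we give their product PL structures.

The sets produced by the proposition cover $M\setminus P_0$. Sets from different pieces are disjoint. For the two sets $U_0,U_1$ from one piece, $U_I\cap P$ is the interior of the PL submanifold
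\[Q_I=\Big(\Sigma\setminus\bigcup_{i\in I}\Int N_i\Big)\times[0,1),\]
which is closed in $P$. So the family is tame, and all its nonempty intersections are homeomorphic to $\R^4$. Proposition \ref{prop:complete} completes it to a good cover refining $\W$.
\end{proof}
\end{proposition}

\begin{theorem}\label{thm:sc}
Every open cover of a closed simply connected $4$-manifold has a finite good refinement.
\begin{proof}
Write $M\cong P\cup\Delta$ as in part 3 of Theorem \ref{thm:freedman}, and orient all three manifolds compatibly. By Remark \ref{rem:double}, a member of the given cover contains another flat copy of $\Delta$, with closed complement $P'=M\#\overline{\Delta}$.

The manifolds $P$ and $P'$ are simply connected, and they have the same oriented boundary and the same intersection form. Since $\ks(M)=\ks(\Delta)$, we also have
\[\ks(P')=\ks(M)+\ks(\Delta)=0=\ks(P).\]
By part 4 of Theorem \ref{thm:freedman}, $P'\cong P$. So $P'$ is smoothable, and Proposition \ref{prop:pieces} applies.
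\end{proof}
\end{theorem}

\begin{corollary}\label{cor:stable}
Let $M$ be a closed connected $4$-manifold. For all large $k$, the manifold $M\#^k(S^2\times S^2)$ has arbitrarily fine good covers.
\begin{proof}
If $\ks(M)=0$, this follows from Theorem \ref{thm:smoothing} and Remark \ref{rem:smooth}. Otherwise, choose a flat copy of $\Delta_P$ in a flat ball in $M$. Its closed complement has vanishing Kirby--Siebenmann invariant, so it becomes smoothable after connected sum, away from the ball, with $k$ copies of $S^2\times S^2$. An ambient homeomorphism shrinks the ball into a member of any given open cover. Now apply Proposition \ref{prop:pieces}.
\end{proof}
\end{corollary}

\begin{remark}
Proposition \ref{prop:pieces} also applies, with $\W=\{M\}$, to the non-triangulable aspherical $4$-manifold of Davis and Januszkiewicz \cite{DJ91}. That manifold is obtained by capping off a PL manifold with a contractible one.
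\end{remark}

\section{Results for Arbitrary Fundamental Group}\label{sec:general}

\begin{theorem}\label{thm:general}
Let $\W$ be an open cover of a closed connected $4$-manifold $M$. Then $\W$ has a finite open refinement in which every nonempty intersection of members is homeomorphic to $\R^4$, with one exception. The exception is the intersection $U\cap U'$ of two particular members, which is a finite disjoint union of copies of $\R^4$.
\begin{proof}
Choose a flat ball $\beta$ in a member of $\W$. If $\ks(M)=0$, put $M_0=M$. Otherwise, choose a flat copy of $\Delta_P$ which lies in a member of $\W$ and misses $\beta$, and put $M_0=M\setminus\Int\Delta_P$. In both cases $\ks(M_0)=0$.

\emph{Stabilization.} By Theorem \ref{thm:smoothing}, the manifold $M'=M_0\#^k(S^2\times S^2)$ has a smooth structure for some $k\geq1$. We form the connected sums inside $\beta$, so that $M'$ contains $V=\beta\#^k(S^2\times S^2)$. The open subset $O=\Int V$ of $M'$ is smooth and simply connected, and its intersection form is a sum of $k$ hyperbolic planes. Let $X_j$, $B$, $B'$, $d_j$ and $d'_j$ be given by Proposition \ref{prop:plumbing}.

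\emph{Destabilization.} Replace each $X_j$ by the ball $R_j=D_-\times D_-$. By \eqref{eq:sum}, this turns $V$ into a simply connected manifold $\widehat V$ with $H_2(\widehat V)=0$ and boundary $\partial\beta$. By Theorem \ref{thm:freedman}, $\widehat V$ is a ball, so the identity of $\partial\beta$ extends to a homeomorphism $\widehat V\to\beta$. We use it to identify the modified manifold with $M_0$.

\emph{Two balls.} Let $N$ and $N'$ be the closures of $B\setminus\bigcup_jX_j$ and $B'\setminus\bigcup_jX_j$. They are disjoint compact $4$-manifolds, and we may regard them as subsets of $\beta$. They meet $R_j$ in $d_j\times\partial D_-$ and $\partial D_-\times d'_j$ respectively. Define
\[G=N\cup\bigcup_j(d_j\times D_-),\qquad G'=N'\cup\bigcup_j(D_-\times d'_j),\]
where the $j$th terms are taken in $R_j$.

The ball $B$ is the union of $N$ and the handles $d_j\times D_+$. The reflection $D_+\to D_-$ in the equator thus gives a homeomorphism $B\to G$ which is the identity on $N$. In the same way $B'\cong G'$. Hence $U=\Int G$ and $U'=\Int G'$ are open subsets of $\beta$ homeomorphic to $\R^4$. Their intersection
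\[U\cap U'=\bigsqcup_j\big(\Int d_j\times\Int d'_j\big)\]
is a finite disjoint union of copies of $\R^4$.

\emph{Tameness.} Let $E$ be the closure of $M'\setminus(B\cup B'\cup\bigcup_jX_j)$. By part 2 of Proposition \ref{prop:plumbing}, $E$ is a smooth manifold with corners, so it has a PL structure. The manifold
\[P_0=M_0\setminus(\Int N\cup\Int N')\]
is obtained by gluing each $R_j$ to $E$ along the compact $3$-manifold
\[\partial R_j\setminus\big((\Int d_j\times\partial D_-)\cup(\partial D_-\times\Int d'_j)\big).\]
Give $R_j$ a product PL structure in which $d_j$ and $d'_j$ are polyhedra. As explained in Section \ref{sec:background}, we can adjust the PL structure on $E$ so that the gluing is PL. Then $P_0$ is a PL manifold, in which $d_j\times D_-$ and $D_-\times d_j'$ are PL $2$-handles attached to $\partial N$ and $\partial N'$.

If $\Delta_P$ was removed, split it as $\Int\Delta_P=U_0\cup U_1$ using Proposition \ref{prop:split}. Let $P$ be the union of $P_0$ with half-open collars of $\partial N$ in $N$ and of $\partial N'$ in $N'$, and with the collar in $\Delta_P$ given by that proposition. Give the collars their product PL structures.

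The sets $U$ and $U'$, together with $U_0$ and $U_1$ if they are present, cover $M\setminus P_0$. The sets $G\cap P$, $G'\cap P$ and $G\cap G'=\bigsqcup_jd_j\times d'_j$ are PL $4$-dimensional submanifolds, closed in $P$. Their interiors are $U\cap P$, $U'\cap P$ and $U\cap U'$. The sets $U_0$ and $U_1$ are disjoint from $U$ and $U'$, and they satisfy the same condition, as in the proof of Proposition \ref{prop:pieces}.

The family is therefore tame, and each of its members lies in a member of $\W$. All its nonempty intersections other than $U\cap U'$ are homeomorphic to $\R^4$. Proposition \ref{prop:complete} finishes the proof.
\end{proof}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may treat the components of the manifold separately. For a noncompact component, use Theorem \ref{thm:smoothing} and Remark \ref{rem:smooth}. For a closed component, use Theorems \ref{thm:general} and \ref{thm:sc}.
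\end{proof}

\begin{remark}
If $d_j$ consists of $r_j$ disks and $d'_j$ of $r'_j$ disks, then $U\cap U'$ has $\sum_jr_jr'_j$ components. The extra disks come from the points at which the $\delta_i$ cross the annulus $a$ in Lemma \ref{lem:squeeze}, and we have no way to avoid these crossings. In the simply connected case, Theorem \ref{thm:sc} bypasses them by using Freedman's classification. Whether every closed $4$-manifold has a cover with no exceptional intersection remains open.
\end{remark}

\end{document}
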